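\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\srv}{\mathsf{s}}
\newcommand{\Rs}{R_{Z_\Sigma}}
\newcommand{\Ws}{W^{\Sigma}}
\DeclareMathOperator{\rk}{rk}
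\allowdisplaybreaks

\begin{document}
\title{Hierarchical Secure Aggregation with Arbitrary Coalitions:\\ The Rate Region on Trees and Undecidability Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In hierarchical secure aggregation (HSA), a server computes the sum of the users' inputs through relays, and correlated keys hide the inputs from both the relays and the server. Zhang et al.\ found the optimal communication and key rates for three layers and equal clusters, when one relay or the server colludes with at most $T$ users. For general protected and colluding sets, the optimal source key rate has been known only in certain regimes. We determine the whole rate region, with a separate rate for every link and every key, on any tree. The protected sets and the subset-closed family of colluding sets are arbitrary, and relays may collude with each other and with the server. The region is described by one explicit linear program. This settles the regimes left open for heterogeneous HSA and for heterogeneous multi-server aggregation. The result needs only a tree topology and a consistency condition on the security requirements, which all of these earlier models satisfy. We prove that the problem becomes undecidable if either assumption is removed. In particular, when users may be associated with several relays, no algorithm decides membership in the rate region, even under the original threshold security model.
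\end{abstract}

\section{Introduction}
A federated learning system trains a model by repeatedly adding up updates computed by many users. The server needs only the sum, while a single update can reveal much about the data behind it. Secure aggregation~\cite{bonawitz} therefore has each user mask its update with a key, in such a way that the masks cancel in the sum. In large systems the masked updates pass through one or more layers of relays, which must also be kept ignorant. We ask how much communication and key material this requires under perfect secrecy.

\subsection{Information-Theoretic Secure Aggregation}
When $K$ users talk directly to the server, the source key from which all keys are derived must contain $K-1$ symbols per input symbol~\cite{zhaosun}. Zhang, Wan, Sun, Wang, Ji and Caire~\cite{hsa} showed that relays reduce this cost. In their hierarchical secure aggregation (HSA) problem, each of $U$ relays serves $V$ users, and either one relay or the server colludes with at most $T$ users. The problem is feasible exactly when $T<(U-1)V$. In that case the optimal rate of every message and every individual key is $1$, and the optimal source key rate is
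\begin{equation}\label{eq:source}
\max\{V+T,\ \min\{UV-1,\ U+T-1\}\}.
\end{equation}
They listed collusion between relays and the server, and users with several relays, among the directions for further work.

The most general extension of~\eqref{eq:source} on trees that we know is due to Li, Zhang, Lv, Fan, Chen and Caire~\cite{wshsa}. It allows unequal clusters and arbitrary monotone families of protected sets and colluding sets, still with three layers and one corrupted relay or server. It determines the source key rate in two regimes and leaves a gap between the bounds in a third. The related multi-server problem is solved for threshold collusion~\cite{ms}, but its heterogeneous version also has an unresolved regime~\cite{wsms}.

\subsection{Summary of Contributions}
We describe security by a list of requirements. Each names a coalition of relays and possibly the server, a set of colluding users, and a set of protected inputs. The list is called consistent if, roughly, a protected user who could join a colluding set is safe from its parent node and the rest of that set when it stays out.
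\begin{itemize}
\item For every tree and every consistent list, we characterize feasibility and the full rate region (Theorem~\ref{thm:main}). This contains the main theorem of~\cite{hsa} and closes the gaps in~\cite{wshsa,wsms}. It also gives the exact trade-off between the individual keys and the source key.
\item For threshold collusion we obtain a closed form on every tree and for all coalitions (Corollary~\ref{cor:threshold}). This answers the question of~\cite{hsa} on collusion between relays and the server.
\item One would like a similar description for all lists and for users with several relays. We show that in each case membership in the rate region is undecidable (Theorem~\ref{thm:undec}).
\end{itemize}

\subsection{Related Work}
Linear programs for key allocation were introduced for the one-hop network by Li, Zhao and Sun~\cite{wss}. We borrow two of their ideas: splitting the key entropy by the chain rule, and showing that unprotected users must hold keys on behalf of the protected ones. The use of unprotected inputs as masks for a relay's message comes from~\cite{wshsa}. In a hierarchy, the requirements that force unprotected users to hold keys can differ from those that make these keys expensive, and our program keeps all requirements in both roles. Our converse also covers coalitions in which one observed message feeds into another. The key construction uses a greedy choice of vectors familiar from network coding~\cite{jaggi}.

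For users with several relays, Zhang et al.~\cite{cyclic} treated cyclic association without collusion. Xu, Han, Wan and Ge~\cite{xu} treated regular networks with colluding relays and users and a trusted server, and obtained key bounds that are tight for certain parameters. Our negative result is a reduction from Yashfe's theorem~\cite{yashfe} that almost entropic matroids cannot be recognized, which builds on~\cite{ky}. Matroids have been encoded in coding problems before~\cite{dfz,index}, and exact solvability in network coding is undecidable~\cite{ctli}. Here the encoding must work with a single collusion threshold, and an approximate representation of the matroid must be turned into a perfectly secure scheme.

\emph{Paper Organization.} Sections~\ref{sec:problem} and~\ref{sec:main} state the problem and the results, and Section~\ref{sec:example} gives examples. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:scheme} and~\ref{sec:converse}. Theorem~\ref{thm:undec} is proved in Section~\ref{sec:undec} and the Appendix.

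\emph{Notation.} We write $[n]=\{1,\dots,n\}$, $W_\Sc=(W_k)_{k\in\Sc}$ and $b(\Sc)=\sum_{k\in\Sc}b_k$. The prime power $q$ is fixed. All random variables take finitely many values, and entropies are in $q$-ary units.

\section{Problem Formulation}\label{sec:problem}
The network is a finite rooted tree. The root is the server $\srv$, the leaves form the set $\Kc$ of $K\ge2$ users, and the other nodes are relays. The inputs $W_k$, $k\in\Kc$, are independent and uniform on $\F_q^L$. User $k$ holds a key $Z_k$. All keys are functions of a source key $Z_\Sigma$, which is independent of the inputs. Put $C_\Tc=(W_\Tc,Z_\Tc)$ and $\Ws=\sum_{k\in\Kc}W_k$.

Every node $v\ne\srv$ sends one message $X_v$ to its parent. A user's message is a function of its input and key. A relay's message is a function of the messages it receives. The messages received by the server must determine $\Ws$.

A \emph{requirement} is a triple $c=(\Ac,\Tc,\Sc)$. The \emph{coalition} $\Ac$ is a nonempty set of non-leaf nodes, $\Tc\subseteq\Kc$ is the \emph{colluding set}, and $\Sc\subseteq\Kc$ is the \emph{protected set}. Users outside $\Tc$ are called honest. Let $\Oc$ be the set of children of nodes in $\Ac$, so that the coalition receives $X_\Oc$. The requirement is
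\begin{align}
I(X_\Oc;W_\Sc\mid C_\Tc)&=0\quad\text{if }\srv\notin\Ac,\label{eq:relaysec}\\
I(X_\Oc;W_\Sc\mid \Ws,C_\Tc)&=0\quad\text{if }\srv\in\Ac.\label{eq:serversec}
\end{align}
A scheme must satisfy all requirements in a given list $\Lf$. A rate tuple $((R_v)_{v\neq\srv},(R_{Z_k})_{k\in\Kc},\Rs)$ is achievable if some scheme, for some $L$, has
\[
H(X_v)\le R_vL,\qquad H(Z_k)\le R_{Z_k}L,\qquad H(Z_\Sigma)\le\Rs L .
\]
The closure of the set of achievable tuples is $\Rc^*$, and the least value of $\Rs$ on $\Rc^*$ is $\Rs^*$.

\begin{defn}[Consistency]\label{def:cons}
Let $\Pc$ be the union of the protected sets in $\Lf$. The list is \emph{consistent} if the following holds for every $k\in\Pc$. Whenever $\Tc=\{k\}$, or $\Tc$ is a colluding set in $\Lf$ that contains $k$, the list has a requirement $(\Ac',\Tc\setminus\{k\},\Sc')$ in which $\Ac'$ contains the parent of $k$ and $\Sc'$ contains $k$.
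\end{defn}

In particular, a product list $\mathfrak A\times\mathfrak T\times\mathfrak S$ is consistent if $\mathfrak T$ is closed under subsets and the parent of each user lies in some coalition of $\mathfrak A$. The models of~\cite{hsa,wshsa,wss} are of this form. So are those of~\cite{ms,wsms}, as explained in Remark~\ref{rem:ms}.

\begin{defn}[Blocks]\label{def:blocks}
Fix $c=(\Ac,\Tc,\Sc)$. For $v\in\Oc$, the \emph{block} $\Bc_v$ consists of the honest users $k$ for which $v$ is the first node of $\Oc$ on the path from $k$ to the root, counting $k$ itself. A block is \emph{exposed} if it is nonempty and contained in $\Sc$. Let $m_c$ be the number of exposed blocks and $\Ec_c$ their union. Call $c$ \emph{active} if $m_c\ge1$, and put
\[
\Dc_c=\Kc\setminus(\Tc\cup\Ec_c),\qquad
a_c=\begin{cases}m_c,&\Dc_c\ne\emptyset,\\ m_c-1,&\Dc_c=\emptyset.\end{cases}
\]
\end{defn}

We also consider \emph{HSA with multiple association}. Here there is one layer of relays, and each user $k$ is connected to $B$ of them. It sends a function $X_{k,u}$ of $(W_k,Z_k)$ to each such relay $u$. Relay $u$ sends a function $Y_u$ of its received messages to the server, which must recover $\Ws$. Security is as in~\cite{hsa}: the messages received by each single relay satisfy~\eqref{eq:relaysec}, and those received by the server satisfy~\eqref{eq:serversec}, for $\Sc=\Kc$ and all $|\Tc|\le T$. The rates $(R_X,R_Y,R_Z,\Rs)$ bound the entropies, divided by $L$, of every $X_{k,u}$, every $Y_u$, every $Z_k$, and $Z_\Sigma$. The region $\Rc^*$ is again the closure of the achievable set.

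\section{Main Results}\label{sec:main}
\begin{theorem}\label{thm:main}
Consider any tree and any consistent list. If some active requirement has $\srv\notin\Ac$ and $\Dc_c=\emptyset$, then $\Rc^*=\emptyset$. Otherwise, $\Rc^*$ consists of the nonnegative tuples for which there is $b\in[0,1]^\Kc$, with $b_k=1$ for all $k\in\Pc$, such that
\begin{align}
R_v\ge1,\quad R_{Z_k}&\ge b_k&&\text{for all }v\ne\srv\text{ and }k\in\Kc,\label{eq:lp1}\\
b(\Dc_c)&\ge1&&\text{for all active $c$ with }\Dc_c\ne\emptyset,\label{eq:lp2}\\
\Rs&\ge a_c+b(\Tc)&&\text{for all active }c=(\Ac,\Tc,\Sc).\label{eq:lp3}
\end{align}
\end{theorem}

For a coalition $\Ac$, let $\Kc_\Ac$ be the set of users below its nodes, and let $d_\Ac$ be the number of nonempty blocks when $\Tc=\emptyset$.

\begin{corollary}\label{cor:threshold}
Let $\mathfrak A$ be a family of coalitions whose union contains the parent of every user. Suppose that all inputs are jointly protected against each $\Ac\in\mathfrak A$ together with any set of at most $T$ users. The problem is feasible if and only if $T<K-|\Kc_\Ac|$ for every $\Ac\in\mathfrak A$ with $\srv\notin\Ac$. In that case $\Rc^*$ is given by $R_v\ge1$, $R_{Z_k}\ge1$ and
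\[
\Rs\ge\max_{\Ac\in\mathfrak A}\begin{cases}d_\Ac+T,&\srv\notin\Ac,\\ \min\{K,\ d_\Ac+T\}-1,&\srv\in\Ac.\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
Here $b\equiv1$, $m_c\le d_\Ac$ and $m_c+|\Tc|\le K$. If $\srv\notin\Ac$, then $\Dc_c=\Kc\setminus(\Kc_\Ac\cup\Tc)$, which gives the feasibility condition. When that condition holds, $T$ colluders outside $\Kc_\Ac$ attain the stated value in~\eqref{eq:lp3}. If $\srv\in\Ac$, then $\Dc_c=\emptyset$, and the value is attained by $\min\{T,K-d_\Ac\}$ colluders chosen so that no block is emptied.
\end{IEEEproof}

\begin{theorem}\label{thm:undec}
For every fixed $q$, each of the following problems is undecidable.
\begin{enumerate}
\item[(a)] Given a three-layer tree with two relays, an arbitrary list $\Lf$ and an integer $r$, decide whether $\Rs^*\le r$.
\item[(b)] Given an instance of HSA with multiple association and a rational number $\rho$, decide whether $(1/B,\,1/B,\,2/B,\,\rho)\in\Rc^*$.
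\end{enumerate}
\end{theorem}

These results have the following consequences.
\begin{itemize}
\item[1)] \emph{Collusion of Relays and the Server.} In the network of~\cite{hsa}, let up to $A$ relays collude with each other, and let up to $A'$ relays collude with the server, in both cases with at most $T$ users. Here $1\le A\le U$ and $0\le A'\le U$. The problem is feasible exactly when $T<(U-A)V$, and then
\[
\Rs^*=\max\{AV+T,\ \min\{UV-1,\ U+A'(V-1)+T-1\}\}.
\]
The case $(A,A')=(1,0)$ is~\eqref{eq:source}. For $A'=1$, the second term is the multi-server rate of~\cite{ms}.

\item[2)] \emph{Heterogeneous Security.} In all regimes of~\cite{wshsa,wsms}, the optimal source key rate of a feasible instance is the minimum of $\max_c\{a_c+b(\Tc)\}$ subject to~\eqref{eq:lp2}, with $b$ and $c$ as in Theorem~\ref{thm:main}.

\item[3)] \emph{Impact of Depth.} On a complete binary tree with $K\ge4$ users and single-node coalitions, $\Rs^*=T+2$ for all $T<K/2$. In contrast, the three-layer rate~\eqref{eq:source} is at least $T+\sqrt K-1$.

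\item[4)] \emph{Limits of a General Characterization.} Without consistency, or with multiple association, no algorithm can produce a finite rational linear program for $\Rc^*$. This does not exclude approximations, or exact results for special patterns such as cyclic association.
\end{itemize}

\section{Motivating Examples}\label{sec:example}
\begin{example}
Let $(U,V,T)=(3,3,1)$, so that~\eqref{eq:source} equals $4$. If the server joins Relay 1, there are five blocks: three single users and two whole clusters. The five block sums may reveal only their total, so they need four independent masks. These masks must also be independent of the key of a colluder in the second cluster. Hence five key symbols are needed, and Corollary~\ref{cor:threshold} says that five suffice.\hfill$\lozenge$
\end{example}

\begin{example}
Let three relays serve the clusters $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. Take the product list with single-node coalitions, protected sets $\{1,2,3\}$ and $\{4\}$, and colluding sets $\{4\}$, $\{3,5\}$, $\{3,6\}$ and their subsets.

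For $c=(\{\srv\},\{4\},\{1,2,3\})$, the exposed blocks are $\{1,2\}$ and $\{3\}$, and $\Dc_c=\{5,6\}$. Thus $b_5+b_6\ge1$, although Users 5 and 6 are unprotected. The cost of their keys arises elsewhere. Relay 1 with colluding set $\{3,j\}$ gives $\Rs\ge3+b_j$ for $j=5,6$. The other instances of~\eqref{eq:lp2} and~\eqref{eq:lp3} are redundant. So $\Rs^*=7/2$, and the rate rises to $4$ if User 6 may hold no key.

To attain $7/2$, let $L=2$, take independent uniform symbols $N_1,\dots,N_7$, and set
\[
Z_1=(N_1,N_2),\quad Z_2=(N_3,N_4),\quad Z_3=(N_5,N_6),\quad Z_5=(N_7,0),\quad Z_6=(0,N_1+N_7),
\]
and $Z_4=-\sum_{k\ne4}Z_k$. Users send $W_k+Z_k$, and relays add. For $j=5,6$, each of the tuples $(Z_1,Z_2,Z_3,Z_j)$, $(Z_3,Z_4,Z_j)$, $(Z_1,Z_2,Z_4)$ and $(Z_1+Z_2,Z_3,Z_4)$ has independent entries, and all entries other than $Z_j$ are uniform on $\F_q^2$. Security then follows from Lemma~\ref{lem:suff} below.\hfill$\lozenge$
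\end{example}

\section{General Scheme}\label{sec:scheme}
Assume that every active requirement with $\Dc_c=\emptyset$ has $\srv\in\Ac$, and fix $b$ as in Theorem~\ref{thm:main}. Rounding the $b_k$ up preserves~\eqref{eq:lp2}, and $\Rc^*$ is closed. We may therefore assume that the $b_k$ are rational, with common denominator $w$. Let $R$ be the largest right-hand side in~\eqref{eq:lp3}, or $0$ if there is none. Choose $\F=\F_{q^\ell}$ with $|\F|>\max\{wK,|\Lf|\}$, put $L=w\ell$, and regard the inputs as vectors in $\F^w$.

\subsection{Communication and Key Generation Scheme}
Take $wK$ Vandermonde vectors in $\F^w$, so that any $w$ of them form a basis. Assign $wb_k$ of them to user $k$, with no vector assigned twice, and let $F_k$ be their span. Then
\begin{equation}\label{eq:span}
\sum_{k\in\Dc}F_k=\F^w\quad\text{whenever }b(\Dc)\ge1.
\end{equation}
In particular, $F_k=\F^w$ for $k\in\Pc$. Define
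\[
\Lambda=\Big\{z\in\prod_{k\in\Kc}F_k:\ \sum_{k\in\Kc}z_k=0\Big\}.
\]
The source key $Z_\Sigma=(Z_k)_{k\in\Kc}$ will be uniform on a subspace $\Lambda'\subseteq\Lambda$ of dimension at most $wR$. User $k$ sends $W_k+Z_k$, and every relay sends the sum of what it receives. The server obtains $\Ws$ by adding. The rates are $R_v=1$, $R_{Z_k}=b_k$ and $\Rs=R$.

\subsection{Sufficient Condition for Security}
For an active $c$, number the exposed blocks $1,\dots,m_c$, and let $\zeta_i(z)$ be the sum of $z_k$ over the $i$th one.

\begin{lemma}\label{lem:suff}
Suppose that, for every active $c$, the tuple $(\zeta_i(Z_\Sigma))_{i\in[a_c]}$ is uniform on $(\F^w)^{a_c}$ and independent of $Z_\Tc$. Then all requirements hold.
\end{lemma}
\begin{IEEEproof}
Fix $c$. For each nonempty block form the sum of $W_k+Z_k$ over the block, and let $\sigma$ be the tuple of these sums. Then $X_\Oc$ is a function of $(\sigma,C_\Tc)$.

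Suppose first that $c$ is inactive or $\Dc_c\ne\emptyset$. By hypothesis, the sums of the exposed blocks are jointly uniform given $(W_\Kc,Z_\Tc)$. Every other nonempty block contains a user outside $\Sc\cup\Tc$, whose uniform input appears in no other entry of $\sigma$. Hence $\sigma$ is uniform and independent of $(W_\Sc,C_\Tc)$, which gives~\eqref{eq:relaysec}. If $\srv\in\Ac$, then $X_\Oc$ determines $\Ws$, so the left side of~\eqref{eq:serversec} is at most $I(X_\Oc;W_\Sc\mid C_\Tc)=0$.

Now let $c$ be active with $\Dc_c=\emptyset$, so that $\srv\in\Ac$. All nonempty blocks are exposed. The first $m_c-1$ entries of $\sigma$ are independent of $(W_\Kc,Z_\Tc)$. The entries add up to $\Ws-\sum_{k\in\Tc}(W_k+Z_k)$, so the last one is determined by the others and $(\Ws,C_\Tc)$. This gives~\eqref{eq:serversec}.
\end{IEEEproof}

\subsection{Construction of the Key Space}
The next lemma shrinks a key space without changing what any one adversary sees.

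\begin{lemma}\label{lem:compress}
Let $\phi_1,\dots,\phi_t$ be linear maps of rank at most $d$ on a finite-dimensional $\F$-space $\Lambda$, where $t<|\F|$. There is a subspace $\Lambda'$ of dimension at most $d$ with $\phi_i(\Lambda')=\phi_i(\Lambda)$ for all $i$. Consequently, $\phi_i(\lambda)$ has the same distribution whether $\lambda$ is uniform on $\Lambda$ or on $\Lambda'$.
\end{lemma}
\begin{IEEEproof}
Start with $\Lambda'=0$. Those subspaces $\Lambda'+\ker\phi_i$ that are proper contain at most $t|\Lambda|/|\F|<|\Lambda|$ vectors in total. Adjoin to $\Lambda'$ a vector outside all of them. This raises $\dim\phi_i(\Lambda')$ for every $i$ with $\phi_i(\Lambda')\ne\phi_i(\Lambda)$, so $d$ steps suffice.
\end{IEEEproof}

\subsection{Proof of Security}
For each active $c$, define $\phi_c(z)=(z_\Tc,\zeta_1(z),\dots,\zeta_{a_c}(z))$. We claim that
\begin{equation}\label{eq:onto}
\phi_c(\Lambda)=\Big(\prod_{k\in\Tc}F_k\Big)\times(\F^w)^{a_c}.
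\end{equation}
The exposed blocks are disjoint nonempty subsets of $\Pc\setminus\Tc$, so $z_\Tc$ and the $a_c$ sums can be prescribed freely in $\prod_kF_k$. It remains to make the total zero. If $\Dc_c\ne\emptyset$, the coordinates in $\Dc_c$ can do this, by~\eqref{eq:lp2} and~\eqref{eq:span}. If $\Dc_c=\emptyset$, the last exposed block can. This proves~\eqref{eq:onto}.

Thus $\phi_c$ has rank $w(a_c+b(\Tc))\le wR$ on $\Lambda$. Apply Lemma~\ref{lem:compress} to these maps with $d=wR$. For the resulting $\Lambda'$, each $\phi_c(Z_\Sigma)$ is uniform on the product~\eqref{eq:onto}. Lemma~\ref{lem:suff} now completes the achievability proof.

\begin{remark}
We check the block sums directly because zero-sum keys in general position need not be secure. For $(U,V,T)=(4,2,0)$, take six generic linear forms $Z_1,Z_2,Z_3,Z_5,Z_6,Z_7$ in three source symbols, and put $Z_4=-Z_1-Z_2-Z_3$ and $Z_8=-Z_5-Z_6-Z_7$. The keys add to zero and any three are independent. Yet the server learns the input sum of the first two clusters.
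\end{remark}

\section{Converse}\label{sec:converse}
We begin with two lemmas that hold for every scheme and do not use consistency. The first is the cut-set bound of~\cite{hsa}, stated for trees.

\begin{lemma}\label{lem:cut}
If $v\ne\srv$ lies on the path from user $k$ to the root, then $H(X_v\mid W_{\Kc\setminus\{k\}},Z_\Kc)\ge L$.
\end{lemma}
\begin{IEEEproof}
The conditioning determines all messages off this path. Together with $X_v$, it determines the messages entering the server, and hence $W_k$. But $W_k$ is independent of the conditioning.
\end{IEEEproof}

\begin{lemma}\label{lem:key}
Suppose that a scheme satisfies an active requirement $c=(\Ac,\Tc,\Sc)$. Then
\begin{equation}\label{eq:inside}
H(Z_{\Ec_c}\mid Z_\Tc)\ge a_cL.
\end{equation}
If moreover $\srv\notin\Ac$ or $\Dc_c\ne\emptyset$, then
\begin{equation}\label{eq:outside}
H(Z_{\Dc_c}\mid Z_\Tc)\ge L.
\end{equation}
\end{lemma}
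\begin{IEEEproof}
Drop the subscript $c$ and put $\Delta=I(X_\Oc;W_\Ec\mid C_\Tc)$. Recall that $\Ec\subseteq\Sc$. If $\srv\notin\Ac$, then $\Delta=0$ by~\eqref{eq:relaysec}. If $\srv\in\Ac$, then~\eqref{eq:serversec} gives $\Delta\le I(\Ws;W_\Ec\mid C_\Tc)$. This is at most $L$, and it is zero when $\Dc\ne\emptyset$.

List $\Oc$ as $v_1,v_2,\dots$, with descendants before their ancestors. Write $X^i=X_{v_i}$ and $X^{<i}=(X^1,\dots,X^{i-1})$. Every user below or equal to $v_i$ is in $\Tc$, is in $\Bc_{v_i}$, or reaches $v_i$ through an earlier node of $\Oc$. Therefore
\begin{equation}\label{eq:local}
X^i\text{ is a function of }(X^{<i},C_\Tc,C_{\Bc_{v_i}}).
\end{equation}

Let $\Bc_{v_i}$ be exposed, and pick $k\in\Bc_{v_i}$. No earlier node of $\Oc$ lies on the path from $k$ to the root, so $(X^{<i},C_\Tc)$ is a function of $(W_{\Kc\setminus\{k\}},Z_\Kc)$. By Lemma~\ref{lem:cut} and~\eqref{eq:local},
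\[
L\le H(X^i\mid X^{<i},C_\Tc)=I(X^i;C_\Ec\mid X^{<i},C_\Tc).
\]
Sum over the exposed blocks and use the chain rule to get
\[
mL\le I(X_\Oc;W_\Ec,Z_\Ec\mid C_\Tc)\le\Delta+H(Z_\Ec\mid Z_\Tc).
\]
This proves~\eqref{eq:inside}.

Under the hypothesis of~\eqref{eq:outside} we have $\Delta=0$. Every path from $\Ec$ to the root meets $\Oc$. So $(X_\Oc,C_\Tc,C_\Dc)$ determines the messages entering the server, and hence $\sum_{k\in\Ec}W_k$. It follows that
\begin{align}
L&\le I(W_\Ec;X_\Oc,Z_\Dc,W_\Dc\mid C_\Tc)\notag\\
&\le\Delta+H(Z_\Dc\mid Z_\Tc)+I(C_\Ec;W_\Dc\mid X_\Oc,Z_\Dc,C_\Tc).\label{eq:three}
\end{align}
To see that the last term vanishes, start from $I(C_\Ec;W_\Dc\mid Z_\Dc,C_\Tc)=0$ and add $X^1,X^2,\dots$ to the conditioning in order. Each block lies in $\Ec$ or in $\Dc$. By~\eqref{eq:local}, each new message is a function of the current conditioning and just one of $C_\Ec$ and $W_\Dc$. Conditioning on such a function cannot increase the mutual information. Thus~\eqref{eq:three} gives~\eqref{eq:outside}.
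\end{IEEEproof}

\subsection{Infeasible Regime}
If an active requirement has $\srv\notin\Ac$ and $\Dc_c=\emptyset$, then~\eqref{eq:outside} reads $0\ge L$. Hence no scheme exists.

\subsection{Feasible Regime}
Consider any scheme for a consistent list. Let $k$ and $\Tc$ be as in Definition~\ref{def:cons}, with $\Tc\ne\Kc$. The scheme satisfies $(\Ac',\Tc\setminus\{k\},\{k\})$, because shrinking the protected set weakens a requirement. Its only exposed block is $\{k\}$, and its set $\Dc$ is $\Kc\setminus\Tc\ne\emptyset$. By~\eqref{eq:inside},
\begin{equation}\label{eq:single}
H(Z_k\mid Z_{\Tc\setminus\{k\}})\ge L.
\end{equation}

Order the set $\Nc=\Kc\setminus\Pc$ arbitrarily. Put $b_k=1$ for $k\in\Pc$, and
\[
\beta_k=\frac1LH\big(Z_k\mid (Z_j)_{j\in\Nc,\,j<k}\big),\qquad b_k=\min\{1,\beta_k\}\qquad(k\in\Nc).
\]
For every $\Hc\subseteq\Nc$, the chain rule and the fact that conditioning reduces entropy give
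\begin{equation}\label{eq:sandwich}
H(Z_\Hc\mid Z_{\Nc\setminus\Hc})\le\beta(\Hc)L\le H(Z_\Hc).
\end{equation}

\subsubsection{Proof of~\eqref{eq:lp1}}
Lemma~\ref{lem:cut} gives $R_v\ge1$. The bound $R_{Z_k}\ge b_k$ follows from~\eqref{eq:single} with $\Tc=\{k\}$ if $k\in\Pc$, and from~\eqref{eq:sandwich} otherwise.

\subsubsection{Proof of~\eqref{eq:lp2}}
The claim is clear if $\Dc_c$ meets $\Pc$. Otherwise $\Dc_c\subseteq\Nc$, and $\Nc\setminus\Dc_c\subseteq\Tc$ because $\Ec_c\subseteq\Pc$. By~\eqref{eq:sandwich} and~\eqref{eq:outside}, $\beta(\Dc_c)L\ge H(Z_{\Dc_c}\mid Z_\Tc)\ge L$. Truncating each $\beta_k$ at $1$ keeps the sum at least $1$.

\subsubsection{Proof of~\eqref{eq:lp3}}
An active requirement has $\Tc\ne\Kc$. By~\eqref{eq:sandwich}, \eqref{eq:single} and~\eqref{eq:inside},
\[
H(Z_\Sigma)\ge H(Z_{\Tc\cap\Nc})+\sum_{k\in\Tc\cap\Pc}H(Z_k\mid Z_{\Tc\setminus\{k\}})+H(Z_{\Ec_c}\mid Z_\Tc)\ge\big(b(\Tc)+a_c\big)L .
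\]

The region in Theorem~\ref{thm:main} is closed, since $b$ ranges over a compact set. It therefore contains $\Rc^*$, and the theorem is proved.

\begin{remark}[Multiple Servers]\label{rem:ms}
In~\cite{ms,wsms}, each relay $u$ of a three-layer network broadcasts its message. It must recover $\Ws$ from its own users' messages and the other broadcasts. The security constraints form a product list with coalitions $\{\srv,u\}$, and our scheme lets every relay recover the sum. The converse used recovery twice. In Lemma~\ref{lem:cut} we can use the decoder of a relay other than the parent of $k$. In Lemma~\ref{lem:key}, $X_\Oc$ now determines $\Ws$ directly. So Theorem~\ref{thm:main} holds for this model as well.
\end{remark}

\section{Undecidability}\label{sec:undec}
A set function is \emph{almost entropic} if it is a limit of functions $\Jc\mapsto H(\xi_\Jc)$. On a fixed finite ground set these functions are monotone and submodular, and they form a closed convex cone~\cite{yeung}. In particular, $\Jc\mapsto H(\xi_\Jc\mid\Phi)$ is almost entropic for any random variable $\Phi$. We use the following theorem of Yashfe~\cite[Theorem 1 and its matroid form]{yashfe}: \emph{no algorithm decides whether the rank function of a given finite matroid is almost entropic.}

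\subsection{Encoding a Matroid}
Fix a matroid with ground set $\Gc$, rank function $\rk$ and rank $r$. We may assume $n=|\Gc|\ge2$. Let $\Gc'=\{k':k\in\Gc\}$ be a disjoint copy of $\Gc$. A \emph{test} is a pair $(\Ic,\Jc)$ of one of the following types.
\begin{itemize}
\item Type 1: $\Ic\subseteq\Gc$ is a basis and $\Jc=\emptyset$.
\item Type 2: $\Jc\subseteq\Gc$ is arbitrary, and $\Ic\subseteq\Gc'$ is the copy of one chosen set of $r-\rk(\Jc)$ elements that extends $\Jc$ to a spanning set.
\end{itemize}
In both cases $|\Ic\cup\Jc|\le n$. For a test and $k\in\Ic$, write $\Jc_k=(\Ic\cup\Jc)\setminus\{k\}$.

\begin{lemma}\label{lem:tests}
Suppose that an almost entropic $h$ satisfies $h(\Gc\cup\Gc')\le r$, and $h(\Jc_k\cup\{k\})-h(\Jc_k)\ge1$ for all tests and all $k\in\Ic$. Then $\rk$ is almost entropic.
\end{lemma}
\begin{IEEEproof}
By submodularity, adding $k$ to any subset of $\Jc_k$ raises $h$ by at least $1$. Let $\Jc\subseteq\Gc$. Every independent set lies in a basis, so the tests of type 1 give $h(\Jc)\ge\rk(\Jc)$. The test of type 2 gives $r\ge h(\Ic\cup\Jc)\ge h(\Jc)+r-\rk(\Jc)$. Hence $h=\rk$ on the subsets of $\Gc$.
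\end{IEEEproof}

In the other direction, perfect security calls for exact independence, while the definition supplies only approximations. The next lemma removes the error at a negligible cost in entropy.

\begin{lemma}\label{lem:pads}
Suppose that $\rk$ is almost entropic, and let $\epsilon>0$. For arbitrarily large $\ell$ there are random variables $P_k\in\F_q^\ell$, $k\in\Gc$, with $H(P_\Gc)\le(r+\epsilon)\ell$, such that $P_k$ is exactly uniform and independent of $P_\Jc$ whenever $\rk(\Jc\cup\{k\})>\rk(\Jc)$.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

We extend these variables to the copies by $P_{k'}=P_k$. Then
\begin{equation}\label{eq:pads}
P_k\text{ is uniform and independent of }P_{\Jc_k}\text{ for every test and every }k\in\Ic.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:undec}(a)}
Let a relay $u$ serve the users $\Gc\cup\Gc'$, and let a second relay serve one further user. The list consists of $(\{u\},\Jc_k,\{k\})$ for all tests and all $k\in\Ic$. Uniform zero-sum keys show that this instance is feasible.

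Suppose $\Rs^*\le r$. Take schemes whose source key rates tend to $\Rs^*$, and let $h$ be a limit point of the functions $\Jc\mapsto H(Z_\Jc)/L$. By~\eqref{eq:inside}, $h$ meets the conditions of Lemma~\ref{lem:tests}, so $\rk$ is almost entropic.

Conversely, suppose that $\rk$ is almost entropic. Let $L=\ell$ and $Z_k=P_k$, and give the further user the negative sum of these keys. Users send $W_k+Z_k$, and relays add. For a requirement protecting $k$, the message $X_k$ is uniform given $(W_\Kc,Z_{\Jc_k})$ by~\eqref{eq:pads}. Every other honest message is masked by its own input. So~\eqref{eq:relaysec} holds, and $\Rs^*\le r+\epsilon$ for every $\epsilon>0$. Yashfe's theorem gives part (a).

\subsection{Proof of Theorem~\ref{thm:undec}(b)}
Now every set of at most $T$ users may collude, so the tests must be encoded in the topology. We attach extra users, called guards, to the relays. Their numbers are chosen so that the server can isolate a user $k$ on two relays only by colluding with all the other users of those relays and with nobody else.

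\subsubsection{The Network}
Let $T=12n$, and let $B$ be the number of tests plus $2$. The set $\Vc$ of \emph{core users} consists of $\Gc\cup\Gc'$ and $10n$ further users, so $|\Vc|=T$. All other users are \emph{guards}. The relays are as follows.
\begin{itemize}
\item Each $k\in\Gc\cup\Gc'$ has a \emph{home relay}. It serves $k$ and has $4n+2$ guards if $k\in\Gc$, or $4n+1$ guards if $k\in\Gc'$.
\item Each test has a \emph{test relay}, which serves $\Ic\cup\Jc$. It has enough guards to bring its number of users to $8n-1$ for type 1, or $8n$ for type 2.
\item There are $B+1$ \emph{reserve relays} $u_0,\dots,u_B$, with $T+1$ guards each.
\item There are $B-1$ \emph{hubs}. Every guard is connected to its own relay and to all the hubs.
\end{itemize}
Finally, connect each core user to $u_1,u_2,\dots$ until it has $B$ relays. Every core user is then connected to $u_1$. Direct counting gives two facts.
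\begin{enumerate}
\item[(F1)] Every home relay has more than $T/3$ guards, and every test relay has more than $T/2$.
\item[(F2)] Let $k\in\Ic\cup\Jc$. The home relay of $k$ and the relay of the test $(\Ic,\Jc)$ together serve exactly $T$ users other than $k$ if $k\in\Ic$, and $T+1$ if $k\in\Jc$.
\end{enumerate}
Let $\Gamma$ be the total number of guards, and put $\rho=(\Gamma+T+r)/B$. We show that $(1/B,1/B,2/B,\rho)\in\Rc^*$ if and only if $\rk$ is almost entropic.

\subsubsection{From Schemes to the Matroid}
Take a sequence of schemes whose rates tend to this tuple, and measure entropy in units of $L/B$. Given $(W_{\Kc\setminus\{k\}},Z_\Kc)$, the outputs of the $B$ relays of user $k$ determine $W_k$, which has entropy $B$. Each output has entropy at most $1+o(1)$. So for any set $\mathcal U$ of relays of $k$,
\begin{equation}\label{eq:cutB}
H(Y_{\mathcal U}\mid W_{\Kc\setminus\{k\}},Z_\Kc)\ge|\mathcal U|-o(1).
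\end{equation}
Under the same conditioning $Y_u$ is a function of $X_{k,u}$, so $X_{k,u}$ has conditional entropy at least $1-o(1)$. Let $|\Tc|\le T$, and let $\Hc$ be a set of users of relay $u$ disjoint from $\Tc$. Relay security, the chain rule and the link rates now give
\begin{equation}\label{eq:view}
H(X_{\Hc,u}\mid W_\Kc,Z_\Tc)=H(X_{\Hc,u}\mid C_\Tc)=|\Hc|+o(1).
\end{equation}

Apply~\eqref{eq:view} to a hub, with $\Hc$ the set of all guards and $\Tc=\Vc$. This gives $H(Z_\Kc\mid Z_\Vc)\ge\Gamma-o(1)$, and so
\begin{equation}\label{eq:upper}
H(Z_\Vc)\le T+r+o(1).
\end{equation}
Next take a test and $k\in\Ic$. Let $\mathcal U$ be the two relays in (F2), and let $\Tc\supseteq\Jc_k$ be their $T$ other users. Then $Y_{\mathcal U}$ is a function of $(W_k,Z_k,C_\Tc)$. There are honest users besides $k$, so server security gives $I(Y_{\mathcal U};W_k\mid C_\Tc)\le I(\Ws;W_k\mid C_\Tc)=0$. By~\eqref{eq:cutB},
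\begin{equation}\label{eq:lower}
H(Z_k\mid Z_{\Jc_k})\ge H(Y_{\mathcal U}\mid W_k,C_\Tc)=H(Y_{\mathcal U}\mid C_\Tc)\ge2-o(1).
\end{equation}

We now remove one unit of entropy from each core key. Put $\Phi=(W_\Kc,X_{\Vc,u_1})$. For $\Jc\subseteq\Vc$, two applications of~\eqref{eq:view} give
\[
I(Z_\Jc;\Phi)=H(X_{\Vc,u_1}\mid W_\Kc)-H(X_{\Vc\setminus\Jc,u_1}\mid W_\Kc,Z_\Jc)=|\Jc|+o(1).
\]
Thus $H(Z_\Jc\mid\Phi)=H(Z_\Jc)-|\Jc|+o(1)$. By~\eqref{eq:upper} and~\eqref{eq:lower}, the functions $\Jc\mapsto H(Z_\Jc\mid\Phi)$ are bounded, and any limit point meets the conditions of Lemma~\ref{lem:tests}. So $\rk$ is almost entropic.

\subsubsection{From the Matroid to Schemes}
Suppose that $\rk$ is almost entropic. Take $P=(P_k)$ from Lemma~\ref{lem:pads} with $\ell$ large, regard its entries as elements of $\F=\F_{q^\ell}$, and let $L=B\ell$. Put $P_k=0$ for the core users outside $\Gc\cup\Gc'$. Give the relays vectors $\mathbf v_u\in\F^B$, any $B$ of which form a basis. Give the guards $j$ distinct nonzero scalars $\alpha_j$.

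User $k$ writes $W_k=\sum_uW_{k,u}\mathbf v_u$, the sum being over its own relays, and sends $X_{k,u}=W_{k,u}+\mu_{k,u}$. The masks $\mu_{k,u}$ are as follows.
\begin{itemize}
\item Core user $k$ holds $(Q_k,P_k)\in\F^2$. Its mask is $Q_k+P_k$ at its home relay, if it has one, and $Q_k$ elsewhere.
\item Guard $j$ holds $(N_j,M_j)\in\F^2$. Its mask is $N_j$ at its own relay and $\alpha_j^iM_j$ at hub $i\in[B-1]$.
\end{itemize}
Relays add their received messages. The server obtains $\Ws=\sum_uY_u\mathbf v_u$, provided that
\begin{equation}\label{eq:cancel}
\sum_{k,u}\mu_{k,u}\mathbf v_u=0.
\end{equation}
For now, let $\lambda=(Q,N,M)$ be uniform on the solutions of~\eqref{eq:cancel}, given $P$. Choose one guard at each of any $B$ reserve relays, and call these guards \emph{pivots}. Equation~\eqref{eq:cancel} determines the $N_j$ of the pivots uniquely from the other variables. Hence all other coordinates of $\lambda$ are independent, uniform, and independent of $(P,W_\Kc)$. Call them free. Fix $|\Tc|\le T$. Every reserve relay has an honest guard, so we can choose honest pivots.

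\textbf{Relay security.} For relay $u$, choose the pivots at reserve relays other than $u$. The mask of each honest user of $u$ then contains its own free coordinate, which no colluder holds. So the honest messages to $u$ are jointly uniform given $(W_\Kc,Z_\Tc)$.

\textbf{Server security.} Choose the pivots at $u_1,\dots,u_B$. The outputs of these relays are determined by $\Ws$ and the other outputs. The output of a relay without honest users is determined by $C_\Tc$. It suffices to show that the remaining outputs are jointly uniform given $(W_\Kc,Z_\Tc)$.

The $M_j$ of any $B-1$ honest guards mask the hub outputs through an invertible Vandermonde matrix, and they appear in no other remaining output. Any other relay with an honest guard $j$ is masked by $N_j$, which likewise appears nowhere else. This leaves the relays that have an honest core user but no honest guard. By (F1), there are at most two of them, and at most one is a test relay.

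If there is one, the $Q_k$ of an honest user masks it. If there are two, one is the home relay of an honest user $k$, and we call the other $u$. If $u$ has an honest user $k_1\ne k$, then $Q_k$ masks the home relay and $Q_{k_1}$, which does not appear there, masks $u$. Otherwise $u$ is a test relay whose only honest user is $k$. Then (F2) forces $k\in\Ic$ and $\Tc\cap\Vc=\Jc_k$. The two masks are $Q_k+P_k$ and $Q_k$, and by~\eqref{eq:pads} they are jointly uniform given $(W_\Kc,Z_\Tc)$.

\textbf{Source key rate.} Write $\lambda=\lambda_0(P)+\lambda_1$, where $\lambda_0(P)$ is a fixed solution of~\eqref{eq:cancel}. Here $\lambda_1$ is independent of $P$ and uniform on the solution space $\Lambda$ for $P=0$. What a relay or the server observes together with $\Tc$ is a function of $(W_\Kc,P,\phi(\lambda_1))$ for a linear map $\phi$. Its rank can be bounded as follows.
\begin{itemize}
\item For a hub, take all the $M_j$ and one more coordinate for each colluder. The rank is at most $\Gamma+T$.
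\item For another relay, with $\Gamma_u$ guards, take their $N_j$, all the $Q_k$, and the colluders' coordinates. The rank is at most $\Gamma_u+3T\le\Gamma+T$, since at least two other reserve relays have $T+1$ guards each.
\item For the server, take the total mask of each of the $U$ relays and the colluders' coordinates. The rank is at most $U+2T\le\Gamma+T$, since $\Gamma\ge U-(B-1)+(B+1)T$.
\end{itemize}
The number of these maps does not depend on $\ell$. For large $\ell$, Lemma~\ref{lem:compress} lets us draw $\lambda_1$ from a subspace of dimension at most $\Gamma+T$. This leaves the joint distribution of the inputs and each adversary's observation unchanged, so the scheme stays secure. The source key $(P,\lambda_1)$ has entropy at most $(\Gamma+T+r+\epsilon)\ell$. Every message is one element of $\F$, and every key is two. Letting $\epsilon\to0$ gives $(1/B,1/B,2/B,\rho)\in\Rc^*$.

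The network, $T$ and $\rho$ are computable from the matroid, so Yashfe's theorem gives part (b).

\section{Conclusion}
On a tree with consistent security requirements, one linear program describes the entire communication and key rate region of HSA, and relays that simply add are optimal. Consistency makes the keys of protected colluders independent, which is why their cost can be counted exactly. Without it, or when users split their inputs among relays, the keys can be correlated according to an arbitrary matroid, and membership in the region is undecidable. We have not treated user dropouts. It also remains open whether the region with multiple association can be approximated, and whether it is decidable when each user has two relays.

\appendix[Proof of Lemma~\ref{lem:pads}]
Call $(k,\Jc)$ a \emph{free pair} if $\rk(\Jc\cup\{k\})>\rk(\Jc)$. A free pair stays free when $\Jc$ shrinks. We first obtain near independence by the standard method of types and random binning~\cite{ck}. We then remove the error by deleting terms from the Efron--Stein decomposition~\cite{es} of the density. This step is in the spirit of the correction of almost $k$-wise independent distributions in~\cite{agm}, but our loss must not depend on the alphabet size.

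\emph{Step 1: Near independence.} Fix $0<\delta<1/4$ and put $\theta=4^{-n}\delta$. Choose random variables $(\xi_k)_{k\in\Gc}$ with rational joint probabilities such that $|H(\xi_\Jc)-\rk(\Jc)|\le\delta$ for all $\Jc$. Let $t$ be a large multiple of the denominators. Let $(\Xi_k)_{k\in\Gc}$ be uniform on the sequences of length $t$ whose joint empirical distribution is that of $\xi$. Then $H(\Xi_\Gc)\le t(r+\delta)$. For a free pair $(k,\Jc)$ and any value of $\Xi_\Jc$, the variable $\Xi_k$ is conditionally uniform on a conditional type class. This class has at least $q^{t(1-2\delta)-O(\log t)}$ elements.

Put $\ell=\lfloor t(1-3\delta)\rfloor$, and let $f_k$ be a uniformly random function from the range of $\Xi_k$ to $\F_q^\ell$. The number of elements of a given class that are mapped to a given value is binomial, with mean $\nu\ge q^{t\delta-O(\log t)}$. By the Chernoff bound, it differs from $\nu$ by more than $\theta\nu$ with probability at most $2e^{-\theta^2\nu/3}$. The number of free pairs, classes and values is only exponential in $t$. So for large $t$ we can fix the $f_k$ so that no such deviation occurs.

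Let $p_\Jc$ be the density of $(f_k(\Xi_k))_{k\in\Jc}$ with respect to the uniform distribution, regarded as a function on $(\F_q^\ell)^\Gc$. Thus $p_\emptyset=1$. Averaging over the values of $\Xi_\Jc$ with a given image shows that, pointwise,
\begin{equation}\label{eq:near}
|p_{\Jc\cup\{k\}}-p_\Jc|\le\theta\,p_\Jc\qquad\text{for every free pair }(k,\Jc).
\end{equation}

\emph{Step 2: Exact independence.} Define
\[
e_\Hc=\sum_{\Jc\subseteq\Hc}(-1)^{|\Hc\setminus\Jc|}p_\Jc,\qquad \bar p=2^{-n}\sum_{\Jc\subseteq\Gc}p_\Jc .
\]
M\"obius inversion gives $p_\Jc=\sum_{\Hc\subseteq\Jc}e_\Hc$, and hence $\bar p=\sum_\Hc2^{-|\Hc|}e_\Hc$. Averaging over coordinate $k$ sends $p_\Jc$ to $p_{\Jc\setminus\{k\}}$. It therefore annihilates $e_\Hc$ if $k\in\Hc$, and fixes $e_\Hc$ otherwise.

Call $\Hc$ \emph{bad} if $\Hc=\Jc\cup\{k\}$ for some free pair $(k,\Jc)$. Pairing the terms of $e_\Hc$ that differ only in $k$, we get from~\eqref{eq:near}
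\begin{equation}\label{eq:bad}
|e_\Hc|\le\theta\sum_{\Jc'\subseteq\Jc}p_{\Jc'}\le2^{-n}\delta\,\bar p\qquad\text{for every bad }\Hc.
\end{equation}
Now set
\[
\tilde p=\sum_{\Hc\text{ not bad}}\big(1-\delta+2^{-|\Hc|}\delta\big)\,e_\Hc .
\]
The same sum over all $\Hc$ equals $(1-\delta)p_\Gc+\delta\bar p$. The coefficients lie in $[0,1]$, and there are at most $2^n$ bad sets. So~\eqref{eq:bad} gives $\tilde p\ge(1-\delta)p_\Gc\ge0$. The empty set is not bad, so $\tilde p$ has mean $1$. Hence $\tilde p$ is a density, and we let $P_\Gc$ have this density.

Let $(k,\Jc)$ be a free pair. The marginal densities of $P_{\Jc\cup\{k\}}$ and $P_\Jc$ differ by the terms of $\tilde p$ with $k\in\Hc\subseteq\Jc\cup\{k\}$. All such sets $\Hc$ are bad, so the two densities are equal. This says exactly that $P_k$ is uniform and independent of $P_\Jc$.

Finally, $\tilde p=(1-\delta)p_\Gc+\delta p'$ for some density $p'$. Conditioning on which component of this mixture is used gives
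\[
H(P_\Gc)\le1+t(r+\delta)+\delta n\ell .
\]
This is at most $(r+\epsilon)\ell$ when $\delta$ is small enough and $t$ is large.\hfill$\blacksquare$

\end{document}
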